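\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\def\Hom{\operatorname{Hom}\nolimits}

\title{Counting endotrivial modules for finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Carlson and Nakano states that a finite group scheme has,
up to isomorphism, finitely many endotrivial modules of each dimension.
In this paper we give a short proof in which the geometry of the variety
of representations is replaced by the linear independence of certain
wedge products. The proof is valid over any field and yields an explicit
bound that depends only on the dimension of the module and the order of
the group scheme.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $S$ a finite group scheme over $k$. A finite
dimensional $S$-module $M$ is called endotrivial if $\Hom_k(M,M)$ is the
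direct sum of the trivial module and a projective module. Taken modulo
projective summands, these modules are the elements of an abelian group
$T(S)$. For a finite group, Puig \cite{Pu} proved that $T(S)$ is finitely
generated. As evidence that this might hold for all $S$, Carlson and
Nakano showed that, over an algebraically closed field, the endotrivial
modules of a given dimension fall into finitely many isomorphism classes.
They treated unipotent group schemes in \cite[Theorem 3.5]{CN1} and the
general case in \cite[Theorem 2.4]{CN2}, where the result is named the
Finiteness Theorem. Talian \cite{T} later adapted their method to Lie
superalgebras.

These proofs are geometric and go back to an idea of Dade \cite{D}. In
\cite{CN2}, the multiplicity of each indecomposable projective summand of
a module is first expressed as the rank of a socle element of the group
algebra. The ranks are then used to show that the twists of an
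endotrivial module by one dimensional modules fill an open subset of the
variety of representations. Finally, one counts the irreducible
components of that variety.

In Section 2 we prove the Finiteness Theorem without any of these steps.
We write all modules of dimension $n$ as quotients of a single free
module. This attaches to each endotrivial module a pair of subspaces of
one fixed vector space. Two subspaces from the same pair have zero
intersection, while the first subspace of one pair meets the second
subspace of any essentially different pair. A few lines of exterior
algebra bound the number of such pairs. The resulting estimate for the
number of modules is explicit, and no hypothesis on $k$ is needed.

Two ideas are borrowed. The exterior algebra argument
(Lemma~\ref{L:pairs}) is due to Lov\'asz \cite{L}, who used it to extend
the two families theorem of Bollob\'as \cite{B} from sets to subspaces
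(cf.\ \cite[Section 4]{SW}). The idea of comparing $M$ with $N$ by looking
for a projective summand of codimension one in $M^*\otimes N$ comes from
\cite{CN1,CN2}, although no result of those papers is used. The
contribution of this paper is the construction in Lemma~\ref{L:cosets}
that joins the two, which we have not found in the literature.

\section{The finiteness theorem}

We first fix notation. Let $A=k[S]^*$ be the group algebra of $S$, and
let $d=\dim A$. We identify $S$-modules with $A$-modules. All modules are
finite dimensional, and all tensor products are over $k$. Besides the
Krull--Schmidt theorem, we need two standard facts: projective
$A$-modules are injective, and the tensor product of a projective module
with any module is projective (cf.\ \cite[Chapters I.3 and I.8]{Jan}). As
for any algebra of dimension $d$, there are at most $d$ isomorphism
classes of simple modules and at most $d$ of indecomposable projective
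modules.

Write $[M]=[N]$ if $M\oplus P\cong N\oplus Q$ for some projective modules
$P$ and $Q$. A module $M$ is endotrivial when
$M^*\otimes M\cong k\oplus P$ with $P$ projective. The classes of such
modules make up the group $T(S)$, in which $[M]+[N]=[M\otimes N]$ and
$-[M]=[M^*]$. Let $X(S)$ denote the subgroup consisting of the classes of
the one dimensional modules. These modules are simple, so $|X(S)|\le d$.

\begin{lemma}[Lov\'asz]\label{L:pairs}
Let $U_1,\dots,U_t$ and $W_1,\dots,W_t$ be subspaces of an
$m$-dimensional vector space $E$, with $\dim U_i=a$ for all $i$. Suppose
that $U_i\cap W_j=0$ if and only if $i=j$. Then $t\le\binom{m}{a}$.
\end{lemma}

\begin{proof}
In the exterior algebra of $E$, let $u_i$ be the product of the vectors
in a basis of $U_i$, and let $w_j$ be the product of the vectors in a
basis of $W_j$. (An empty product is $1$.) A product of vectors is
nonzero exactly when they are linearly independent. So
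$u_i\wedge w_j\ne0$ if and only if $U_i\cap W_j=0$, that is, if and only
if $i=j$. Multiplying a relation $\sum_i c_iu_i=0$ by $w_j$ therefore
gives $c_j=0$. Hence $u_1,\dots,u_t$ are linearly independent in
$\Lambda^aE$, which has dimension $\binom{m}{a}$.
\end{proof}

\begin{lemma}\label{L:cosets}
Suppose that $M_1,\dots,M_t$ are endotrivial modules of dimension $n$
whose classes lie in distinct cosets of $X(S)$ in $T(S)$. Then
$t\le\binom{dn^2}{n^2-1}$.
\end{lemma}

\begin{proof}
Let $F$ be the free $A$-module of rank $n$, and choose surjective
homomorphisms $\pi_j\colon F\to M_j$. Identify the underlying vector
space of each $M_i^*$ with $k^n$. Then all of the modules
$M_i^*\otimes F$ have the same underlying vector space
$E=k^n\otimes F$, of dimension $dn^2$. For all $i$ and $j$, the map
\[
q_{ij}=1\otimes\pi_j\colon\ M_i^*\otimes F\longrightarrow M_i^*\otimes M_j
\]
is a surjective $A$-homomorphism. Its kernel is the subspace
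$W_j=k^n\otimes\ker\pi_j$ of $E$, which does not depend on $i$.

Write $M_i^*\otimes M_i=k\oplus P_i$ with $P_i$ projective. By
projectivity, the inclusion of $P_i$ lifts through $q_{ii}$. The image of
the lift is a submodule $U_i$ of $M_i^*\otimes F$ that $q_{ii}$ maps
isomorphically onto $P_i$. Thus $\dim U_i=n^2-1$ and $U_i\cap W_i=0$.

Now suppose that $U_i\cap W_j=0$ for some $i$ and $j$. Then $q_{ij}$
embeds $U_i\cong P_i$ in $M_i^*\otimes M_j$ as a submodule of codimension
one. Because $P_i$ is an injective module,
\[
M_i^*\otimes M_j\ \cong\ \chi\oplus P_i
\]
for some one dimensional module $\chi$. Hence
$[M_j]-[M_i]=[\chi]\in X(S)$, and so $i=j$. Lemma~\ref{L:pairs} now
applies with $m=dn^2$ and $a=n^2-1$.
\end{proof}

The main theorem follows by passing from cosets to isomorphism classes.

\begin{thm}\label{T:main}
Let $S$ be a finite group scheme of order $d$ over a field $k$, and let
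$n$ be a positive integer. Then the number of isomorphism classes of
endotrivial $S$-modules of dimension $n$ is finite. It is at most
\[
d\,(n+1)^d\binom{dn^2}{n^2-1}.
\]
\end{thm}

\begin{proof}
By Lemma~\ref{L:cosets}, the classes of these modules lie in at most
$\binom{dn^2}{n^2-1}$ cosets of $X(S)$, and each coset has at most $d$
elements. By the Krull--Schmidt theorem, a module $M$ is determined up to
isomorphism by its class $[M]$ together with the multiplicities of the
indecomposable projective modules as summands of $M$. There are at most
$d$ such multiplicities, and each lies between $0$ and $n$ when
$\dim M=n$. So each element of $T(S)$ is represented by at most $(n+1)^d$
isomorphism classes of modules of dimension $n$.
\end{proof}

\end{document}
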